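\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\def\KK{\mathbb{K}}
\def\Id{\mathrm{Id}}
\def\V{\mathcal{V}}
\def\PP{\mathcal{P}}
\def\HH{\mathrm{H}}
\def\CC{\mathrm{C}}
\def\Tot{\operatorname{Tot}}
\def\Ext{\operatorname{Ext}}
\def\Prim{\mathit{Prim}}
\def\RPrim{\mathbf{R}\mathit{Prim}}
\def\UU{\mathbf{U}}
\def\GV{\mathit{GV}_q}
\def\Tri{\mathbf{Tri}_q}
\def\dgGV{\mathbf{dgGV}_q}
\def\aaa{\mathfrak{a}}
\def\tl{\triangleleft}
\def\bl{\blacktriangleleft}
\def\ot{\otimes}

\begin{document}

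\title{A derived structure theorem for tridendriform bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tridendriform bialgebra, Gerstenhaber-Voronov algebra, brace algebra,
derived primitive elements, bosonization, Cartier-Milnor-Moore theorem}

\begin{abstract}
Burgunder and Ronco proved that connected $q$-tridendriform bialgebras are
equivalent to $q$-Gerstenhaber-Voronov algebras. We extend this equivalence to
all $q$-tridendriform bialgebras over a field, assuming neither connectedness
nor an antipode. The derived primitive elements of such a bialgebra form a
differential graded $q$-Gerstenhaber-Voronov algebra. Once the morphisms which
induce isomorphisms on cobar cohomology are inverted, the category of ordinary
$q$-tridendriform bialgebras becomes equivalent to the homotopy category of
non-negatively graded cochain $q$-Gerstenhaber-Voronov algebras. The connected
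case is the part of this equivalence in degree zero. We show that the
localization cannot be omitted, and we determine which finite dimensional graded
$q$-Gerstenhaber-Voronov algebras come from finite dimensional bialgebras.
\end{abstract}

\maketitle

\section*{Introduction}

When the product of a bialgebra is a sum of several operations, each compatible
with the coproduct, the primitive elements may carry enough structure to
determine the whole bialgebra. Two theorems of this kind are the starting point
of the present work:
\begin{enumerate}
\item M. Ronco \cite{Ron} and F. Chapoton \cite{Cha1} proved that connected
dendriform bialgebras are equivalent to brace algebras;
\item E. Burgunder and M. Ronco \cite{BR} introduced $q$-tridendriform algebras,
which contain the structures of \cite{Cha2} and \cite{LR} as the cases $q=0$ and
$q=1$. They proved that connected $q$-tridendriform bialgebras are equivalent to
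$q$-Gerstenhaber-Voronov algebras, or $\GV$-algebras.
\end{enumerate}
Both fit into the theory of triples of operads of J.-L. Loday \cite{Lod}. Further
structure and freeness theorems for tridendriform algebras were obtained in
\cite{BCR}, \cite{BD} and \cite{Cat}. They concern connected coalgebras, too.

In this paper we remove the connectedness hypothesis, and we put no other
hypothesis in its place. In particular, we do not ask for an antipode. In this
generality the primitive elements know little about a bialgebra $H$, and we
replace them by the spaces
$$R^n\Prim(H)=\Ext^{n+1}_{H_+}(\KK,\KK),\qquad n\geq 0,$$
computed in the category of comodules over $H_+=\KK\oplus H$. The first one is
$\Prim(H)$, and the others vanish when $H$ is connected. A morphism which induces
isomorphisms on all of them is called a \emph{weak equivalence}. Between
connected bialgebras, a weak equivalence is the same thing as an isomorphism.

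Let $\Tri$ be the category of all $q$-tridendriform bialgebras, with no grading
and no differential. Let $\dgGV$ be the category of $\GV$-algebras in
non-negatively graded cochain complexes. For every field $\KK$ and every
$q\in\KK$, we obtain the following results.
\begin{enumerate}
\item The spaces $R^n\Prim(H)$ are the cohomology of a functorial differential
graded $\GV$-algebra $\RPrim(H)$.
\item The functor $\RPrim$ induces an equivalence of categories
$$\Tri[\text{weak equivalences}^{-1}]\ \simeq\
\dgGV[\text{quasi-isomorphisms}^{-1}],$$
which has an explicit inverse (Theorem \ref{main}). Connected bialgebras form a
full subcategory of the left hand side, and on it we recover the theorem of
\cite{BR}.
\item Every non-negatively graded $\GV$-algebra $B$ is isomorphic to
$R^*\Prim(H)$ for some $H$. When $B$ is finite dimensional, $H$ can be chosen
finite dimensional if, and only if, $B^0=0$ (Theorem \ref{finite}).
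\end{enumerate}
The classification in (2) is up to weak equivalence, not up to isomorphism. This
cannot be avoided: the isomorphism classes of arbitrary bialgebras inject into
those of the $q$-tridendriform bialgebras with $R^*\Prim=0$
(Proposition \ref{wild}). On the other hand, the higher spaces $R^n\Prim(H)$
vanish whenever $H_+$ has an antipode. So everything in positive degrees comes
from bialgebras which are not Hopf algebras.
\medskip

The proof has two halves. We first replace any $q$-tridendriform bialgebra by a
connected differential graded one, to which the connected theorem applies. For
this we use a resolution by cofree coalgebras, as A. K. Bousfield \cite{Bou} did
to derive the functor of primitive elements. We then need the compatibility
between the Alexander-Whitney and shuffle maps found by M. Aguiar and S. Mahajan
\cite{AM} and by B. Shoikhet \cite{Sho}. In the second half we go back from
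differential graded bialgebras to ordinary ones. Here we use B. Pareigis's
description of complexes as comodules \cite{Par}, and the bosonization of
D. Radford \cite{Rad} and S. Majid \cite{Maj}. The main point is that the
bosonization is again tridendriform, provided that the group-like element which
records the degree is not inverted.

Our theorem is modelled on the fact that discrete monoids describe the homotopy
theory of connected spaces, see D. McDuff \cite{McD} and J. Chuang, J. Holstein
and A. Lazarev \cite{CHL}. Other homological versions of the Milnor-Moore theorem
are due to H. Heine \cite{Hei}, for cocommutative Hopf algebras, and to
I. G\'alvez-Carrillo, M. Ronco and A. Tonks \cite{GRT}, for differential Hopf
algebras and $B_\infty$-algebras.
\medskip

In Section 1 we describe tridendriform bialgebras as differential calculi, and we
give two ways of constructing non-connected ones. Section 2 contains the graded
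form of the connected theorem and the definition of weak equivalences. The two
halves of the proof occupy Sections 3 and 4. The last section is devoted to
examples and to the finite dimensional case.

\section*{Notations}

We fix a field $\KK$ and an element $q\in\KK$. Let $\V_0$ be the category of
vector spaces, and let $\V_{r+1}$ be the category of complexes
$X^0\to X^1\to\cdots$ in $\V_r$, with the usual tensor product and the Koszul
symmetry $\tau$. We only need $\V_0$, $\V_1$ and $\V_2$. Structures in $\V_0$ are
called \emph{ordinary}, and structures in $\V_1$ are called \emph{dg}. The degree
and the differential which are added when passing from $\V_r$ to $\V_{r+1}$ are
called \emph{outer}. Formulas which hold in every $\V_r$ are written without
their Koszul signs.

An object of $\V_2$ is a bigraded space $(X^{p,s})$ with two commuting
differentials, the outer one $d'$ raising $p$ and the inner one $d''$ raising
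$s$. Its total complex $\Tot X$ has the differential $d'+(-1)^pd''$. The functor
$\Tot$ is symmetric monoidal, by means of $x\ot y\mapsto(-1)^{sp'}x\ot y$ for
$x\in X^{p,s}$ and $y\in Y^{p',s'}$. A complex $X$ gives two objects $X_h$ and
$X_v$ of $\V_2$, with $X_h^{p,0}=X^p$ and $X_v^{0,s}=X^s$.

The cohomology $\HH^*$ of a multicomplex is that of its total complex. All our
multicomplexes are non-negatively graded. So a morphism is a quasi-isomorphism as
soon as it is one for a subset of the differentials, for each fixed value of the
remaining degrees. We use this fact without further mention.

Bialgebras are associative, coassociative, unital and counital. Comodules are
left comodules, with coaction $\rho$. We write
$\Delta(a)=\sum a_{(1)}\ot a_{(2)}$ and $\rho(m)=\sum m_{(-1)}\ot m_{(0)}$. An
element $m$ is \emph{coinvariant} if $\rho(m)=1\ot m$. An $A$-comodule is
\emph{cofree} if it is isomorphic to some $A\ot Y$, with coaction $\Delta\ot\Id$.
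Its coinvariants are then identified with $Y$.

For a bialgebra $A$ and $x\in\ker\epsilon$, put
$\overline\Delta(x)=\Delta(x)-x\ot1-1\ot x$. Let $F_0=0$, and let $F_n$ be the set
of $x\in\ker\epsilon$ such that $\overline\Delta(x)\in F_{n-1}\ot F_{n-1}$. This
is the kernel of the iterate of $\overline\Delta$ with $n+1$ factors. The space
$F_1$ consists of the primitive elements, and $A$ is \emph{connected} if
$\ker\epsilon=\bigcup_nF_n$. Finally, $T^c(B)=\bigoplus_{n\geq0}B^{\ot n}$ is the
deconcatenation coalgebra.

\section{Tridendriform bialgebras and covariant calculi}

We recall the definitions of \cite{BR}, which make sense in every $\V_r$, and we
rewrite them in a form which is easy to transport along functors.

\begin{definition}\label{def:tri}
A \emph{$q$-tridendriform algebra} is an object $H$ with three products $\prec$,
$\cdot$ and $\succ$ such that, writing $x*y=x\prec y+q\,x\cdot y+x\succ y$,
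\begin{enumerate}
\item $(x\prec y)\prec z=x\prec(y*z)$,
\item $(x\succ y)\prec z=x\succ(y\prec z)$,
\item $(x*y)\succ z=x\succ(y\succ z)$,
\item $(x\cdot y)\cdot z=x\cdot(y\cdot z)$,
\item $(x\succ y)\cdot z=x\succ(y\cdot z)$,
\item $(x\prec y)\cdot z=x\cdot(y\succ z)$,
\item $(x\cdot y)\prec z=x\cdot(y\prec z)$.
\end{enumerate}
Let $H_+=\KK\oplus H$ be the unital algebra obtained from $(H,*)$. For $x\in H$
put $1\succ x=x\prec1=x$ and $x\succ1=1\prec x=1\cdot x=x\cdot1=0$.

A \emph{$q$-tridendriform bialgebra} is a $q$-tridendriform algebra $H$ with a
coassociative coproduct on $H_+$, whose counit is the projection onto $\KK$, such
that $\Delta(1)=1\ot1$ and
$$\Delta(x\circ y)=\sum(x_{(1)}*y_{(1)})\ot(x_{(2)}\circ y_{(2)})$$
for $x,y\in H$ and $\circ\in\{\prec,\cdot,\succ\}$. The term
$(x*y)\ot(1\circ1)$ is to be read as $(x\circ y)\ot1$.
\end{definition}

In this situation $H_+$ is a bialgebra, and we write its product by
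juxtaposition. The next notion is a variant of the left covariant first order
calculi of S. L. Woronowicz \cite{Wor}.

\begin{definition}\label{def:calc}
A \emph{calculus} in a linear monoidal category is a triple $(A,\Omega,D)$, where:
\begin{enumerate}
\item $A$ is a unital associative algebra, and $\Omega$ is an $A$-bimodule, with
actions denoted $\succ$ and $\prec$;
\item $\Omega$ has an associative product $\cdot$ which satisfies
\begin{gather*}
(a\succ m)\cdot n=a\succ(m\cdot n),\qquad (m\cdot n)\prec a=m\cdot(n\prec a),\\
(m\prec a)\cdot n=m\cdot(a\succ n);
\end{gather*}
\item $D:A\to\Omega$ satisfies $D1=0$ and the Leibniz rule
$$D(ab)=a\succ Db+Da\prec b+q\,Da\cdot Db.$$
\end{enumerate}
It is \emph{exact} if the sequence $0\to\KK\to A\to\Omega\to0$ is exact. A
\emph{covariant calculus} in $\V_r$ is a bialgebra $A$ together with a calculus
$(A,\Omega,D)$ in the category of $A$-comodules, where $A$ coacts on itself by
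$\Delta$.
\end{definition}

\begin{lemma}\label{dictionary}
The category of $q$-tridendriform bialgebras in $\V_r$ is equivalent to the
category of exact covariant calculi in $\V_r$.
\end{lemma}

\begin{proof}
Given $H$, take $A=H_+$, $\Omega=H$, $Da=a-\epsilon(a)1$ and
$\rho(x)=\Delta(x)-x\ot1$. Thus $\Omega$ is the quotient comodule $A/\KK$.
Relations (1)--(3) of Definition \ref{def:tri} say that $\Omega$ is a bimodule,
relations (4)--(7) are the conditions on $\cdot$, and the Leibniz rule is the
definition of $*$. Remove the term $(x\circ y)\ot1$ from both sides of the three
compatibility relations. What remains says that
$$\succ\,:A\ot\Omega\to\Omega,\qquad\prec\,:\Omega\ot A\to\Omega,\qquad
\cdot\,:\Omega\ot\Omega\to\Omega$$
are comodule maps. Conversely, in an exact covariant calculus $D$ identifies
$\ker\epsilon$ with $\Omega$, and we may read the same dictionary backwards.
\end{proof}

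From now on, $(A,\Omega,D)$ denotes the calculus of $H$ unless stated otherwise.
Note that $\Prim(H)$ is the space of coinvariants of $\Omega$.

\begin{lemma}\label{component}
For any $q$-tridendriform bialgebra $H$, the subobject $H^c=\bigcup_nF_n$ is a
connected $q$-tridendriform sub-bialgebra, with the same primitive elements.
Every morphism from a connected bialgebra to $H$ takes its values in $H^c$.
\end{lemma}

\begin{proof}
Only the stability under the products needs a proof. Let $x\in F_i$ and
$y\in F_j$. Each tensor factor of each term of $\overline\Delta(x\circ y)$ either
lies in $H^c$, or is a product of elements of $F_{i'}$ and $F_{j'}$ with
$i'+j'<i+j$. By induction on $i+j$ we get
$\overline\Delta(x\circ y)\in H^c\ot H^c$, and so $x\circ y\in H^c$.
\end{proof}

Our first construction of non-connected bialgebras extends a calculus across an
ideal.

\begin{lemma}\label{glue}
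Let $A'$ be a bialgebra, and suppose that $A'=A\oplus I$ as an $A'$-comodule,
where $A$ is a unital subalgebra and $I$ is a two-sided ideal. Let
$\chi:A'\to A$ be the projection. If $(A,\Omega,D)$ is an exact calculus in
$A'$-comodules, then $(A',\Omega\oplus I,D\oplus\Id)$ is an exact covariant
calculus for the operations
\begin{gather*}
a\succ(m,i)=(\chi(a)\succ m,\ ai),\qquad
(m,i)\prec a=(m\prec\chi(a),\ i\chi(a)),\\
(m,i)\cdot(n,j)=(m\cdot n,\ 0).
\end{gather*}
\end{lemma}

\begin{proof}
The map $\chi$ is a morphism of algebras and of comodules. So $\Omega\oplus I$ is
a direct sum of two $A'$-bimodules, and all the operations are comodule maps. The
conditions on $\cdot$ only involve the first summand, where they hold by
hypothesis, as does the Leibniz rule. In the second summand the Leibniz rule is
the identity
$$ab-\chi(ab)=a\,(b-\chi(b))+(a-\chi(a))\,\chi(b).$$
Exactness is clear.
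\end{proof}

The second construction uses the cofree coalgebra of \cite{Swe}, with no
connectedness condition.

\begin{proposition}\label{cofree}
The forgetful functor from dg $q$-tridendriform bialgebras to dg
$q$-tridendriform algebras has a right adjoint $G$. For every $V$, the comodule
$\Omega$ of $G(V)$ is cofree.
\end{proposition}

\begin{proof}
Call \emph{pair} a counital dg coalgebra $X$ with a chain map $X\to V$. We recall
why there is a terminal pair. Any element of $X$ lies in a finite dimensional
graded subcoalgebra $Y$, hence in the finite dimensional dg subcoalgebra $Y+dY$.
Let $(C,\pi)$ be the colimit of the category of finite dimensional pairs. Its
structure maps extend, by directed unions, to morphisms $\iota_X:X\to C$ which
are natural in all pairs $X$. Since $\iota_C\iota_X=\iota_X$ for all finite
dimensional $X$, we have $\iota_C=\Id$. So any morphism $h:X\to C$ is equal to
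$\iota_Ch=\iota_X$. We denote by $1\in C$ the group-like element given by the
pair $(\KK,0)$.

Put $D=(\Id\ot\pi)\Delta$. We claim that the sequence of comodules
\begin{equation}\label{eq:lambek}
0\longrightarrow\KK\longrightarrow C\stackrel{D}{\longrightarrow}C\ot V
\longrightarrow0
\end{equation}
is exact. The kernel of $D$ is a subcomodule $\KK1\oplus I$, with
$\epsilon(I)=0$. For $x\in I$ we get $\Delta(x)\in x\ot1+C\ot I$, so $I$ is a
coideal. Moreover $\pi(I)=(\epsilon\ot\Id)D(I)=0$. Hence $C/I$ is a pair, and the
composite $C\to C/I\to C$ must be the identity. This gives $I=0$.

For the surjectivity, make $C'=C\oplus(C\ot V)$ a coalgebra containing $C$, by
setting $\Delta(n)=\rho(n)+n\ot1$ and $\epsilon(n)=0$ for $n\in C\ot V$. It is a
pair for the map $\pi'=(\pi,\epsilon\ot\Id)$. The morphism $h:C'\to C$ is the
identity on $C$, and therefore $Dh(n)=(h\ot\pi')\Delta(n)=n$. The claim is
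proved.

Now let $\pi_+=\epsilon+\pi:C\to V_+$. There is a unique coalgebra map
$C\ot C\to C$ such that $\pi_+(ab)=\pi_+(a)\pi_+(b)$. By uniqueness this product
is associative with unit $1$, so $C$ is a bialgebra. Tensoring the calculus
$(V_+,V)$ with the algebra $C$ gives a calculus $(C\ot V_+,C\ot V)$ in
$C$-comodules. We restrict it along $(\Id\ot\pi_+)\Delta:C\to C\ot V_+$, which is
a morphism of algebras and of comodules. The result is a covariant calculus
$(C,C\ot V,D)$, with
\begin{align*}
a\succ(b\ot v)&=\sum a_{(1)}b\ot(\pi_+(a_{(2)})\succ v),\\
(b\ot v)\prec a&=\sum ba_{(1)}\ot(v\prec\pi_+(a_{(2)})),\\
(a\ot v)\cdot(b\ot w)&=ab\ot(v\cdot w).
\end{align*}
It is exact by \eqref{eq:lambek}, and we let $G(V)$ be the corresponding
bialgebra. Applying $\epsilon\ot\Id$ to these formulas shows that $\pi:G(V)\to V$
is a morphism of $q$-tridendriform algebras.

Finally, let $H$ be a dg $q$-tridendriform bialgebra, and let $f:H\to V$ be a
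morphism of dg $q$-tridendriform algebras. There is a unique coalgebra map
$\tilde f:H_+\to C$ with $\pi_+\tilde f=f_+$, and by uniqueness it is a morphism
of unital algebras. The map which it induces from $\Omega$ to $C\ot V$ is
$(\tilde f\ot f)\rho$. This map respects the three operations displayed above,
because the operations of $\Omega$ are comodule maps and
$(\Id\ot\pi_+)\Delta\tilde f=(\tilde f\ot f_+)\Delta$.
\end{proof}

\section{Primitive elements and their derived functors}

We need the theorem of \cite{BR} for complexes and for double complexes. We
include a proof, based on Hopf modules, which works in every $\V_r$ and fixes our
normalization of the operations.

\begin{definition}\label{def:GV}
(See \cite{GV} and \cite{BR}.) A \emph{$\GV$-algebra} is an object $B$ with an
associative product $\bullet$ and operations $M_{1n}:B\ot B^{\ot n}\to B$, for
$n\geq0$, such that $M_{10}=\Id$ and the following relations hold. We write $M$
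for $M_{1n}$ when $n$ is clear.
\begin{enumerate}
\item The brace relation:
\begin{multline*}
M(M(x;y_1,\dots,y_n);z_1,\dots,z_m)=\\
\sum M\bigl(x;z_1,\dots,z_{i_1},M(y_1;z_{i_1+1},\dots,z_{j_1}),z_{j_1+1},\dots,\\
z_{i_n},M(y_n;z_{i_n+1},\dots,z_{j_n}),z_{j_n+1},\dots,z_m\bigr),
\end{multline*}
where $0\leq i_1\leq j_1\leq\dots\leq i_n\leq j_n\leq m$.
\item The distributive relation:
\begin{multline*}
M(x\bullet y;z_1,\dots,z_n)=\\
\sum_{0\leq i\leq j\leq n}q^{j-i}M(x;z_1,\dots,z_i)\bullet z_{i+1}\bullet\dots
\bullet z_j\bullet M(y;z_{j+1},\dots,z_n).
\end{multline*}
\end{enumerate}
\end{definition}

The braces which we use below are those of the dendriform structure
$(\prec+\,q\,\cdot,\ \succ)$, and $x\bullet y=-x\cdot y$. In \cite{BR} the middle
product is grouped with $\succ$ instead, and the signs are chosen differently.

\begin{theorem}[Burgunder and Ronco \cite{BR}, for $r=0$]\label{connected}
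The functor $\Prim$ is an equivalence from connected $q$-tridendriform bialgebras
in $\V_r$ to $\GV$-algebras in $\V_r$. Its inverse $U$ satisfies
$U(B)_+=T^c(B)$, and the comodule $\Omega$ of $U(B)$ is $T^c(B)\ot B$.
\end{theorem}

\begin{proof}
{\bf a)} We first reformulate Definition \ref{def:GV}. Let $(B,\cdot)$ be an
associative algebra, and let $\tilde B=\KK e\oplus B$ be obtained by adding a
unit $e$. Let $A=T^c(B)$, with projection $\varpi:A\to B$. The map
$\phi=\epsilon\,e+q\varpi:A\to\tilde B$ is invertible for the convolution
product, and $\phi^{-1}(z_1,\dots,z_k)=(-q)^kz_1\cdot\ldots\cdot z_k$. So the
formula
$$x\bl a=\sum(x\tl a_{(1)})\cdot\phi(a_{(2)})$$
gives a bijection between the maps $\tl:B\ot A\to B$ with $x\tl1=x$ and the maps
$\bl\,:B\ot A\to B$ with $x\bl1=x$. Given such maps, let $a\ot b\mapsto ab$ be
the unique coalgebra map $A\ot A\to A$ such that
\begin{equation}\label{eq:product}
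\varpi(ab)=\epsilon(a)\varpi(b)+\varpi(a)\bl b.
\end{equation}
Put $M(x;z_1,\dots,z_n)=x\bl(z_1,\dots,z_n)$ and $x\bullet y=-x\cdot y$. We claim
that $B$ is a $\GV$-algebra if, and only if,
\begin{equation}\label{eq:modalg}
(x\cdot y)\tl a=\sum(x\tl a_{(1)})\cdot(y\tl a_{(2)})\quad\text{and}\quad
(x\tl a)\tl b=x\tl ab.
\end{equation}

The distributive relation reads
$$(x\cdot y)\bl a=\sum(x\bl a_{(1)})\cdot\phi^{-1}(a_{(2)})\cdot(y\bl a_{(3)}),$$
and convolution by $\phi^{-1}$ on the right turns it into the first equation of
\eqref{eq:modalg}. Assume that this equation holds. It remains true on $\tilde B$
if we put $e\tl a=\epsilon(a)e$, and \eqref{eq:product} gives
$\phi(ab)=\sum(\phi(a)\tl b_{(1)})\cdot\phi(b_{(2)})$. Consequently
\begin{align*}
(x\bl a)\bl b&=\sum\bigl((x\tl a_{(1)})\tl b_{(1)}\bigr)\cdot\phi(a_{(2)}b_{(2)}),\\
x\bl ab&=\sum(x\tl a_{(1)}b_{(1)})\cdot\phi(a_{(2)}b_{(2)}).
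\end{align*}
Expanding $ab$ by means of \eqref{eq:product}, we see that the brace relation is
the equality of the left hand sides. Since $a\ot b\mapsto\phi(ab)$ is convolution
invertible, it is equivalent to the second equation of \eqref{eq:modalg}.

{\bf b)} Let $B$ be a $\GV$-algebra. By \eqref{eq:product} and the brace relation
we have $\varpi((ab)c)=\varpi(a(bc))$ and $\varpi(1a)=\varpi(a1)=\varpi(a)$. So
$A$ is a bialgebra, and \eqref{eq:modalg} says that $\tilde B$ is a right
$A$-module algebra. The smash product $A\ot\tilde B$, with
$$(a\ot x)(b\ot y)=\sum ab_{(1)}\ot(x\tl b_{(2)})\cdot y,$$
is an associative algebra in $A$-comodules. It contains $A$ as a subalgebra and
$\Omega=A\ot B$ as an ideal, which defines $\succ$, $\prec$ and $\cdot$. Put
$D=(\Id\ot\varpi)\Delta$. The two sides of the Leibniz rule are comodule maps
from $A\ot A$ to $A\ot B$. So it suffices to compare them after applying
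$\epsilon\ot\Id$, and then the rule becomes \eqref{eq:product}. Since
$D(z_1,\dots,z_n)=(z_1,\dots,z_{n-1})\ot z_n$, the calculus is exact. This
defines $U(B)$.

{\bf c)} Let $H$ be connected, and put $B=\Prim(H)$. Then $A=H_+$ has an antipode
$S$, and $(\Omega,\succ,\rho)$ is a Hopf module. By the fundamental theorem on
Hopf modules \cite[Theorem 4.1.1]{Swe}, whose proof is valid in $\V_r$, the map
\begin{equation}\label{eq:hopfmod}
A\ot B\longrightarrow\Omega,\qquad a\ot x\longmapsto a\succ x,
\end{equation}
is an isomorphism of comodules, with inverse
$m\mapsto\sum m_{(-2)}\ot S(m_{(-1)})\succ m_{(0)}$. As $\cdot$, $\prec$ and $D$
are comodule maps, $B$ is stable under $\cdot$, and there are unique maps $\tl$
and $\varpi$, with values in $B$, such that
$$x\prec a=\sum a_{(1)}\succ(x\tl a_{(2)}),\qquad
Da=\sum a_{(1)}\succ\varpi(a_{(2)}),$$
for $x\in B$ and $a\in A$. By the axioms of a calculus, the isomorphism
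\eqref{eq:hopfmod} carries the operations of $\Omega$ to those written in
{\bf b)}. The identities $(x\cdot y)\prec a=x\cdot(y\prec a)$ and
$(x\prec a)\prec b=x\prec ab$ then give \eqref{eq:modalg}, and the Leibniz rule
gives \eqref{eq:product}.

It remains to see that the coalgebra map $\theta:A\to T^c(B)$ which lifts
$\varpi$ is bijective. It is the identity on primitive elements and $A$ is
connected, so it is injective. Identifying $\Omega$ with $A\ot B$, we have
$\theta(a)=\epsilon(a)+(\theta\ot\Id)Da$. Since $D$ maps $\ker\epsilon$ onto
$A\ot B$, the image of $\theta$ contains $B^{\ot n}$, by induction on $n$. Thus
the natural constructions {\bf b)} and {\bf c)} are inverse to each other.
\end{proof}

By Lemma \ref{component}, the primitive elements of any $q$-tridendriform
bialgebra $H$ form a $\GV$-algebra, and $H^c\cong U(\Prim(H))$.
\medskip

Let $X$ be a comodule over a bialgebra $A$ in $\V_r$. Its \emph{cobar complex}
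$\CC(A,X)$ has the terms $\CC^k(A,X)=A^{\ot k}\ot X$ and the differential
\begin{multline*}
\partial(a_1,\dots,a_k,x)=(1,a_1,\dots,a_k,x)
+\sum_{i=1}^k(-1)^i(a_1,\dots,\Delta(a_i),\dots,a_k,x)\\
+(-1)^{k+1}(a_1,\dots,a_k,\rho(x)).
\end{multline*}
We write $\CC(A)$ for $\CC(A,\KK)$. The functor $\CC(A,-)$ is exact. The
inclusion of $Y=1\ot Y$ in $\CC(A,A\ot Y)$ is a quasi-isomorphism, a contraction
being given by the counit. For $r=0$ we have $\HH^*\CC(A,X)=\Ext^*_A(\KK,X)$.

\begin{definition}\label{def:weq}
The spaces of \emph{derived primitive elements} of a $q$-tridendriform bialgebra
$H$ in $\V_r$ are
$$R^n\Prim(H)=\HH^n\CC(A,\Omega),\qquad n\geq0.$$
A morphism is a \emph{weak equivalence} if it induces isomorphisms on all of
them.
\end{definition}

The space $R^0\Prim(H)$ consists of the primitive cocycles of degree zero. The
exact sequence $0\to\KK\to A\to\Omega\to0$ gives natural isomorphisms
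\begin{equation}\label{eq:shift}
R^n\Prim(H)\cong\HH^{n+1}\CC(A),
\end{equation}
while $\HH^0\CC(A)=\KK$. So $f$ is a weak equivalence if, and only if, $\CC(f_+)$
is a quasi-isomorphism. By the K\"unneth formula, every quasi-isomorphism of
$q$-tridendriform bialgebras is a weak equivalence.

\begin{lemma}\label{acyclic}
Suppose that the comodule $\Omega$ of $H$ is cofree. Then the natural map
$\HH^*\Prim(H)\to R^*\Prim(H)$ is bijective, and the inclusion $H^c\to H$ is a
weak equivalence. This applies when $H_+$ has an antipode, and when $H=G(V)$.

In particular, a morphism of connected bialgebras is a weak equivalence if, and
only if, it is a quasi-isomorphism on primitive elements.
\end{lemma}

\begin{proof}
If $\Omega\cong A\ot Y$, then $Y\cong\Prim(H)$, which gives the first assertion.
The isomorphism \eqref{eq:hopfmod} only requires an antipode, and $G(V)$ was
treated in Proposition \ref{cofree}. The first assertion therefore applies to
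$H^c$ as well, and $\Prim(H^c)=\Prim(H)$.
\end{proof}

\section{Connected models for tridendriform bialgebras}

Our aim in this section is to join every dg $q$-tridendriform bialgebra to a
connected one by natural weak equivalences.

For a cosimplicial object $X$ of $\V_1$, let $NX\in\V_2$ be its normalized
complex. Its term $N^nX$ is the intersection of the kernels of the
codegeneracies, and it is a natural direct summand of $X^n$. Tensor products of
cosimplicial objects are taken termwise. The duals of the Alexander-Whitney and
shuffle maps are natural morphisms
$$\varphi:NX\ot NY\to N(X\ot Y),\qquad\psi:N(X\ot Y)\to NX\ot NY.$$
The map $\varphi$ is associative, $\psi$ is coassociative, and both are
identities when $X$ or $Y$ is constant. By the Eilenberg-Zilber theorem, $\psi$
is a homotopy equivalence. Moreover, on $N(X\ot Y)\ot N(X'\ot Y')$ we have
\begin{equation}\label{eq:bilax}
\psi\circ N(\Id\ot\tau\ot\Id)\circ\varphi=
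(\varphi\ot\varphi)\circ(\Id\ot\tau\ot\Id)\circ(\psi\ot\psi).
\end{equation}
The simplicial form of \eqref{eq:bilax} is proved in \cite[Chapter 5]{AM} and
\cite[Section 2.2]{Sho}. It expresses that a lattice path with a marked vertex is
the same thing as a pair of consecutive lattice paths. It is an identity between
integral combinations of simplicial operators, and its shape does not change when
the arrows are reversed. So it holds for cosimplicial objects of $\V_1$.

\begin{lemma}\label{normalize}
Let $H^\bullet$ be a cosimplicial dg $q$-tridendriform bialgebra. Then
$|H^\bullet|=\Tot NH^\bullet$ is naturally a dg $q$-tridendriform bialgebra,
which is $H$ if $H^\bullet$ is constant with value $H$. Furthermore:
\begin{enumerate}
\item if every term of $H^\bullet$ is connected, then $|H^\bullet|$ is connected;
\item the functor $|-|$ sends termwise weak equivalences to weak equivalences.
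\end{enumerate}
\end{lemma}

\begin{proof}
Let $(A,\Omega,D)$ be the cosimplicial calculus of $H^\bullet$. We replace each
product or action $\mu$ by $N(\mu)\varphi$, and we replace $\Delta$ and $\rho$ by
$\psi N(\Delta)$ and $\psi N(\rho)$. The axioms of a calculus never permute the
variables. So $(NA,N\Omega,ND)$ is a calculus, by the naturality and the
associativity of $\varphi$. It is exact because $N$ is exact and $N\KK=\KK$.
Dually, $NA$ is a coalgebra, $N\Omega$ is a comodule and $ND$ is a comodule map.

Now let $\mu:Y\ot Y'\to Y''$ be one of the four products, so that $Y$, $Y'$ and
$Y''$ are among $A$ and $\Omega$. Since $\mu$ is a comodule map, equation
\eqref{eq:bilax} for $X=X'=A$ shows that $N(\mu)\varphi$ is a comodule map. For
the product of $A$, this is the bialgebra axiom. The conditions on the unit and
the counit follow by naturality. We have obtained an exact covariant calculus in
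$\V_2$, and we apply the symmetric monoidal functor $\Tot$ to it.

The iterated reduced coproduct of $NH^\bullet$ is that of $H^\bullet$ followed by
an iterate of $\psi$. This proves (1).

The iterates $N(A^{\ot k})\to(NA)^{\ot k}$ of $\psi$ commute with the cobar
differentials, because $\psi$ is natural and coassociative. They define a natural
quasi-isomorphism $N\CC(A)\to\CC(NA)$. As $N^n\CC(A)$ is a natural direct summand
of $\CC(A^n)$, a termwise weak equivalence induces a quasi-isomorphism on
$N\CC(A)$. This proves (2).
\end{proof}

The adjunction of Proposition \ref{cofree} defines a monad on dg
$q$-tridendriform bialgebras, which we also denote by $G$. Its standard
resolution is a coaugmented cosimplicial object $H\to G^{\bullet+1}H$. We put
$$E(H)=|G^{\bullet+1}H|,\qquad E^c(H)=|(G^{\bullet+1}H)^c|.$$

\begin{proposition}\label{model}
For every dg $q$-tridendriform bialgebra $H$, the bialgebra $E^c(H)$ is
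connected, and the natural morphisms
$$H\longrightarrow E(H)\longleftarrow E^c(H)$$
are weak equivalences. If $H$ is connected, the first one factors through a
natural weak equivalence $H\to E^c(H)$.
\end{proposition}

\begin{proof}
Connectedness follows from Lemma \ref{normalize}(1). After forgetting the
coproducts, the counit of the adjunction gives an extra codegeneracy on
$H\to G^{\bullet+1}H$. So $H\to E(H)$ is a quasi-isomorphism, hence a weak
equivalence. Each inclusion $(G^{n+1}H)^c\to G^{n+1}H$ is a weak equivalence by
Lemma \ref{acyclic}, and so is $E^c(H)\to E(H)$ by Lemma \ref{normalize}(2). If
$H$ is connected, the coaugmentation takes its values in $(G^{\bullet+1}H)^c$.
The resulting morphism is a weak equivalence because the other two are.
\end{proof}

\begin{definition}
The \emph{derived primitive algebra} of $H$ is the dg $\GV$-algebra
$\RPrim(H)=\Prim(E^c(H))$.
\end{definition}

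Lemma \ref{acyclic} and Proposition \ref{model} give a natural isomorphism
\begin{equation}\label{eq:cohomology}
\HH^*\RPrim(H)\cong R^*\Prim(H).
\end{equation}
In particular, $\RPrim$ sends weak equivalences to quasi-isomorphisms.

\section{Structure theorem for arbitrary tridendriform bialgebras}

The bialgebra $E^c(H)$ is differential graded even when $H$ is ordinary. We now
construct a functor in the other direction, which absorbs the degree and the
differential into the coproduct.

Let $\PP$ be the ordinary bialgebra generated by $g$ and $\delta$, with
\begin{gather*}
\delta^2=0,\qquad g\delta=-\delta g,\qquad\epsilon(g)=1,\qquad\epsilon(\delta)=0,\\
\Delta(g)=g\ot g,\qquad\Delta(\delta)=1\ot\delta+\delta\ot g.
\end{gather*}
The elements $g^n$ and $\delta g^n$, for $n\geq0$, form a basis. Inverting $g$
would give the Hopf algebra of \cite{Par}.

For $r=0,1$, let $F:\V_{r+1}\to\V_r$ be the functor $X\mapsto\bigoplus_nX^n$,
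which forgets the outer degree $|\cdot|$ and the outer differential $d$. The
formula
$$\lambda_X(x)=g^n\ot x+\delta g^n\ot dx,\qquad x\in X^n,$$
makes $FX$ a $\PP$-comodule. Conversely, in any coaction of $\PP$ the
coefficients of the $g^n$ are the projections of a grading, and the coefficients
of the $\delta g^n$ are the components of a differential. The relations
$\delta^2=0$ and $g\delta=-\delta g$ yield the usual differential on a tensor
product. Thus, as in \cite{Par}, $\V_{r+1}$ is the monoidal category of
$\PP$-comodules in $\V_r$.

In particular $\PP$, coacting on itself, is an algebra in $\V_{r+1}$. Explicitly,
$|g^n|=|\delta g^n|=n$, $d(g^n)=0$ and $d(\delta g^n)=g^{n+1}$. We get a
decomposition
\begin{equation}\label{eq:split}
\PP=\KK\oplus Z
\end{equation}
in $\V_{r+1}$, where $Z$, the span of all $\delta g^n$ and $g^{n+1}$, is an
acyclic ideal. This is where we need $g$ not to be invertible.

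Let $A$ be a bialgebra in $\V_{r+1}$. Form the tensor product $A\ot\PP$ of
algebras in $\V_{r+1}$, which is a cofree $A$-comodule, and put
$A\#\PP=F(A\ot\PP)$. For an $A$-comodule $X$, define
$$\tilde\rho_X=(\Id_A\ot\lambda_X)\circ\rho_X:\ X\longrightarrow A\ot\PP\ot FX.$$

\begin{lemma}\label{boson}
The algebra $A\#\PP$ is a bialgebra in $\V_r$, with coproduct
$\tilde\rho_{A\ot\PP}$ and counit $\epsilon\ot\epsilon$. The rule
$X\mapsto(FX,\tilde\rho_X)$ is an exact monoidal functor from $A$-comodules to
$A\#\PP$-comodules.
\end{lemma}

\begin{proof}
This is the construction of \cite{Rad} and \cite{Maj}; we check that it needs no
antipode. Place $FX$ in outer degree zero. Then $\lambda_X:X\to\PP\ot FX$ is a
morphism of $\V_{r+1}$, and so $\tilde\rho_X$ is a morphism of $A$-comodules in
$\V_{r+1}$. The naturality of $\tilde\rho$ with respect to this morphism is the
equation
$$(\tilde\rho_{A\ot\PP}\ot\Id)\circ\tilde\rho_X=
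(\Id\ot\tilde\rho_X)\circ\tilde\rho_X.$$
The counit axioms follow from those of $\rho$ and $\lambda$. So $A\#\PP$ is a
coalgebra and $FX$ is a comodule.

Write $\rho(x)=\sum a\ot x'$ and $\lambda(x')=\sum u\ot x''$ for $x\in X$, and
$\rho(y)=\sum b\ot y'$ and $\lambda(y')=\sum v\ot y''$ for $y\in Y$. Displaying
only the outer signs, we have
$$\tilde\rho_{X\ot Y}(x\ot y)=\sum(-1)^{|x'||b|}\,ab\ot uv\ot x''\ot y''.$$
Since $|u|=|x'|$, this is $\sum(a\ot u)(b\ot v)\ot x''\ot y''$. So $\tilde\rho$
is compatible with tensor products. The product and the unit of $A\ot\PP$ are
maps of $A$-comodules, hence of $A\#\PP$-comodules. This means that the coproduct
of $A\#\PP$ is a morphism of algebras. So is the counit, because $\epsilon$
vanishes on the elements of $A$ of positive degree.
\end{proof}

Let $H$ be a $q$-tridendriform bialgebra in $\V_{r+1}$. By Lemma \ref{boson}, the
functor $F$ turns $(A,\Omega,D)$ into an exact calculus in $A\#\PP$-comodules. By
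\eqref{eq:split}, the comodule $A\#\PP$ is the direct sum of the subalgebra $FA$
and the ideal $F(A\ot Z)$. So Lemma \ref{glue} applies.

\begin{definition}
We denote by $\Phi(H)$ the $q$-tridendriform bialgebra in $\V_r$ obtained in this
way, so that $\Phi(H)_+=H_+\#\PP$. For a dg $\GV$-algebra $B$, we put
$\UU(B)=\Phi(U(B))$. It is an ordinary $q$-tridendriform bialgebra, with
$\UU(B)_+=T^c(B)\#\PP$.
\end{definition}

\begin{proposition}\label{phi}
Let $H$ be a $q$-tridendriform bialgebra in $\V_{r+1}$, where $r=0,1$.
\begin{enumerate}
\item There is a natural isomorphism $R^*\Prim(\Phi(H))\cong R^*\Prim(H)$. In
particular, $\Phi$ preserves weak equivalences.
\item If $H$ is concentrated in outer degree zero, then $a\mapsto a\ot1$ defines
a natural weak equivalence $H\to\Phi(H)$ in $\V_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $A'=A\#\PP$ and $W^l=(A\ot\PP)\ot(A')^{\ot l}$. This is a cofree $A$-comodule
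in $\V_{r+1}$, the last $l$ factors being placed in outer degree zero. Define
$W^l\to W^{l+1}$ by
$$(a_0,\dots,a_l)\longmapsto\sum_{i=0}^l(-1)^i(a_0,\dots,\Delta_{A'}(a_i),\dots,a_l)
+(-1)^{l+1}(a_0,\dots,a_l,1).$$
By the first paragraph of the proof of Lemma \ref{boson}, it is a morphism of
$A$-comodules in $\V_{r+1}$. The sequence $0\to\KK\to W^0\to W^1\to\cdots$ is
exact, because after applying $F$ it is contracted by the counit of $A'$.
Consider the natural morphisms of multicomplexes
$$\CC(A)\longrightarrow\CC(A,W^\bullet)\longleftarrow\CC(A'),$$
where the second one sends $w\in(A')^{\ot l}$ to
$1\ot w\in W^l=\CC^0(A,W^l)$. The first one is a quasi-isomorphism, since each
functor $\CC^k(A,-)$ is exact. For fixed $l$, the second one is the composite
$$(A')^{\ot l}\longrightarrow\PP\ot(A')^{\ot l}\longrightarrow
\CC\bigl(A,A\ot\PP\ot(A')^{\ot l}\bigr).$$
Here the first arrow is a quasi-isomorphism by \eqref{eq:split}, and the second
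is one because the comodule is cofree. Together with \eqref{eq:shift}, this
proves (1).

In case (2), $A'$ is the usual tensor product of the bialgebras $A$ and $\PP$ in
$\V_r$. The formulas of Lemma \ref{glue} show that $a\mapsto a\ot1$ is a morphism
of $q$-tridendriform bialgebras. The cobar complex is the complex associated with
a cosimplicial object. So the Eilenberg-Zilber theorem gives a homotopy
equivalence $\CC(A\ot L)\simeq\CC(A)\ot\CC(L)$, natural in the bialgebra $L$. The
proof of (1) for the bialgebra $\KK$ shows that $\HH^*\CC(\PP)=\KK$. Hence
$\CC(\KK)\to\CC(\PP)$ is a quasi-isomorphism, and so is $\CC(A)\to\CC(A')$.
\end{proof}

Proposition \ref{phi} shows that $R^*\Prim(\UU(B))\cong\HH^*(B)$ as graded
spaces. To compare the algebraic structures, we must join $\UU(B)$ to $U(B)$ by
morphisms of bialgebras. We do so by moving the degree of $B$ from the outer to
the inner direction, with a linear analogue of the total d\'ecalage of simplicial
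objects \cite{Ill}.

\begin{lemma}\label{decalage}
To each dg $\GV$-algebra $B$ one can associate, functorially, a $\GV$-algebra
$JB$ in $\V_2$ and quasi-isomorphisms of $\GV$-algebras
$B_h\to JB\leftarrow B_v$.
\end{lemma}

\begin{proof}
For a complex $X$, put $(JX)^{p,s}=X^{p+s}\oplus X^{p+s+1}$ for $p,s\geq0$, with
$$d'(x,y)=(y,0),\qquad d''(x,y)=(-1)^p(dx-y,\,-dy).$$
The functor $J$ is right adjoint to $\Tot$: a chain map $f:\Tot Y\to X$
corresponds to the morphism $z\mapsto(f(z),f(d'z))$. The right adjoint of a
symmetric monoidal functor is lax symmetric monoidal, and the unit of the
adjunction is a monoidal transformation \cite{Kel}. The relations of Definition
\ref{def:GV} are multilinear. So $JB$ is a $\GV$-algebra and, as
$\Tot B_h=\Tot B_v=B$, the units of the adjunction are morphisms of
$\GV$-algebras
$$B_h\to JB,\quad x\mapsto(x,dx),\qquad\qquad B_v\to JB,\quad x\mapsto(x,0).$$
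The kernel of $d''$ consists of the elements $(x,dx)$, and for $s>0$ these are
the boundaries $\pm d''(0,x)$. So the first morphism is a quasi-isomorphism for
$d''$. The kernel of $d'$ consists of the elements $(x,0)$, and for $p>0$ these
are the boundaries $d'(0,x)$. So the second one is a quasi-isomorphism for $d'$.
\end{proof}

\begin{proposition}\label{zigzag}
For every dg $\GV$-algebra $B$ there are natural weak equivalences of dg
$q$-tridendriform bialgebras
$$\UU(B)\longrightarrow\Phi(U(JB))\longleftarrow\Phi(U(B_v))\longleftarrow U(B),$$
where $\UU(B)$ is placed in degree zero.
\end{proposition}

\begin{proof}
By Lemmas \ref{decalage} and \ref{acyclic}, the morphisms
$U(B_h)\to U(JB)\leftarrow U(B_v)$ are weak equivalences in $\V_2$. We apply
$\Phi$ to them and use Proposition \ref{phi}(1). Since $U(B_h)=U(B)_h$ has inner
degree zero, $\Phi(U(B_h))$ is $\UU(B)$ placed in degree zero. On the other hand,
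$U(B_v)$ is $U(B)$ placed in outer degree zero. So Proposition \ref{phi}(2)
provides the last arrow.
\end{proof}

We can now prove the structure theorem. Recall that $\Tri$ is the category of all
ordinary $q$-tridendriform bialgebras. We write $\mathrm{Ho}(\Tri)$ and
$\mathrm{Ho}(\dgGV)$ for the localizations at the weak equivalences and at the
quasi-isomorphisms, formed in a larger universe if necessary.

\begin{theorem}\label{main}
Let $\KK$ be any field and let $q\in\KK$.
\begin{enumerate}
\item Every ordinary $q$-tridendriform bialgebra $H$ is joined to
$\UU(\RPrim(H))$ by a natural zigzag of weak equivalences in $\Tri$.
\item Every dg $\GV$-algebra $B$ is joined to $\RPrim(\UU(B))$ by a natural
zigzag of quasi-isomorphisms in $\dgGV$.
\item The functors $\RPrim$ and $\UU$ induce inverse equivalences
$$\mathrm{Ho}(\Tri)\simeq\mathrm{Ho}(\dgGV).$$
\item For $H$ in $\Tri$ we have
$\HH^n\RPrim(H)\cong\Ext^{n+1}_{H_+}(\KK,\KK)$, and $\HH^0\RPrim(H)$ is the
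$\GV$-algebra $\Prim(H)$.
\item The connected bialgebras embed fully faithfully in $\mathrm{Ho}(\Tri)$, and
the ordinary $\GV$-algebras embed fully faithfully in $\mathrm{Ho}(\dgGV)$. On
these subcategories, the equivalence {\rm (3)} is that of Theorem
\ref{connected}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Regard $H$ as a dg bialgebra in degree zero. By Propositions \ref{model} and
\ref{phi}, the morphisms
$$H\longrightarrow\Phi(H)\longrightarrow\Phi(E(H))\longleftarrow\Phi(E^c(H))$$
are weak equivalences between ordinary bialgebras. By Theorem \ref{connected} we
have $E^c(H)\cong U(\RPrim(H))$, so the last term is $\UU(\RPrim(H))$.

(2) Applying $\RPrim$ to Proposition \ref{zigzag}, we join $\RPrim(\UU(B))$ to
$\RPrim(U(B))$ by natural quasi-isomorphisms. As $U(B)$ is connected, Proposition
\ref{model} gives a weak equivalence $U(B)\to E^c(U(B))$ between connected
bialgebras. By Lemma \ref{acyclic}, it restricts to a quasi-isomorphism
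$B\to\RPrim(U(B))$.

(3) The functor $\RPrim$ descends to the localizations by \eqref{eq:cohomology}.
So does $\UU$, by Lemma \ref{acyclic} and Proposition \ref{phi}(1). The zigzags
of (1) and (2) then become natural isomorphisms.

(4) The first assertion follows from \eqref{eq:shift} and \eqref{eq:cohomology}.
The weak equivalences $H\to E(H)\leftarrow E^c(H)$ induce morphisms of
$\GV$-algebras on primitive elements. These are bijective on cocycles of degree
zero, which gives the second assertion.

(5) The functor $B\mapsto\HH^0(B)=\ker(B^0\to B^1)$ is right adjoint to the
inclusion of ordinary $\GV$-algebras in $\dgGV$, and the unit of this adjunction
is the identity. Since $\HH^0$ inverts quasi-isomorphisms, the adjunction
descends to $\mathrm{Ho}(\dgGV)$, with the same unit. So the inclusion remains
fully faithful. For connected $H$, the natural map $\Prim(H)\to\RPrim(H)$ used in
(2) is a quasi-isomorphism. The other assertions now follow from (3) and Theorem
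\ref{connected}.
\end{proof}

\begin{corollary}\label{cor}
Let $H$ be an ordinary $q$-tridendriform bialgebra.
\begin{enumerate}
\item The space $R^*\Prim(H)=\Ext^{*+1}_{H_+}(\KK,\KK)$ is naturally a graded
$\GV$-algebra. Every non-negatively graded $\GV$-algebra is of this form.
\item The morphism $U(\Prim(H))\to H$ is a weak equivalence if, and only if,
$R^n\Prim(H)=0$ for all $n>0$. This is the case when $H_+$ has an antipode.
\item The cobar complex $\CC(H_+)$, with the concatenation product, is
quasi-isomorphic as a dg algebra to its cohomology, in which all products of
classes of positive degree are zero.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main}, and the second one from
Lemma \ref{acyclic}. For the third one, let $B=\RPrim(H)$. By Proposition
\ref{model}, the dg algebras $\CC(H_+)$ and $\CC(T^c(B))$ are quasi-isomorphic.
Give $\KK\oplus B[-1]$ the product for which $B[-1]$ has square zero. Consider the
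morphism of dg algebras $\CC(T^c(B))\to\KK\oplus B[-1]$ which is the identity on
$\CC^0$, is $\varpi$ on $\CC^1$, and is zero on $\CC^k$ for $k\geq2$. It is left
inverse to the inclusion of complexes given by $B\subset\CC^1$, which is a
quasi-isomorphism by Lemma \ref{acyclic} and \eqref{eq:shift}. Finally, a choice
of representing cocycles is a quasi-isomorphism of dg algebras from
$\KK\oplus\HH^*(B)[-1]$ to $\KK\oplus B[-1]$.
\end{proof}

\begin{remark}
{\bf a)} Since the zigzags of Theorem \ref{main} are natural, $\RPrim$ and $\UU$
form a homotopy equivalence of relative categories in the sense of \cite{BK}. So
the associated $\infty$-categories are equivalent as well.

\noindent{\bf b)} The functors $U$, $G$, $|-|$, $\Phi$ and $J$ preserve the
vanishing of the product $\cdot$. The same proof therefore shows that the category
of all dendriform bialgebras, localized at the weak equivalences, is equivalent to
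the homotopy category of dg brace algebras. This extends the theorem of \cite{Ron}
and \cite{Cha1}.
\end{remark}

\section{Tridendriform structure on some bialgebras without antipode}

\subsection{Bialgebras with an added unit}

Let $L$ be an ordinary bialgebra. Add a new unit to the algebra $L$, and declare
it to be group-like. We get a bialgebra $\KK1\oplus L$, in which $L$ is an ideal
and a subcoalgebra. These examples show that Theorem \ref{main} cannot hold
without localization.

\begin{proposition}\label{wild}
For every bialgebra $L$ there is a $q$-tridendriform bialgebra $H_L$ with
$(H_L)_+=\KK1\oplus L$ and $R^*\Prim(H_L)=0$. If $H_L$ and $H_{L'}$ are
isomorphic, then so are $L$ and $L'$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{glue} with $A=\KK$, $\Omega=0$ and $I=L$. The trivial comodule
is a direct summand of $\KK1\oplus L$, so it is injective, and
$R^*\Prim(H_L)=0$. A subcoalgebra of a direct sum of coalgebras is the sum of its
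intersections with the summands. Hence $L$ is the largest subcoalgebra which does
not contain $1$, and any isomorphism carries $L$ onto $L'$.
\end{proof}

\subsection{Finite dimensional bialgebras}

A finite dimensional $q$-tridendriform bialgebra $H$ has no non-zero primitive
element, since $H_+$ contains $T^c(\Prim(H))$. So the connected theorem says
nothing about it. In positive degrees, on the contrary, any finite dimensional
structure can occur.

\begin{theorem}\label{finite}
Let $B$ be a finite dimensional dg $\GV$-algebra with $B^0=0$. Then there is a
surjective weak equivalence from $\UU(B)$ onto a finite dimensional
$q$-tridendriform bialgebra.

Consequently, a finite dimensional non-negatively graded $\GV$-algebra $B$ is
isomorphic to $R^*\Prim(H)$ for some finite dimensional $H$ if, and only if,
$B^0=0$.
\end{theorem}

\begin{proof}
Choose $m\geq0$ such that $B^n=0$ for $n>m$. Put $T=T^c(B)$ and $A=T\#\PP$. As
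$B^0=0$, the complex $T$ is finite dimensional in each degree. Define a bigrading
on $A$ by
$$t\ot g^n\in A_{|t|+n,\,n},\qquad t\ot\delta g^n\in A_{|t|+n,\,n+1}.$$
The product adds the bidegrees, and $\epsilon$ vanishes on $A_{i,j}$ for
$i\neq j$. The coproduct is
$$\Delta(t\ot u)=\sum(t_{(1)}\ot g^k)\ot(t_{(2)}\ot u)
+\sum(t_{(1)}\ot\delta g^k)\ot d(t_{(2)}\ot u),$$
where $k=|t_{(2)}|+|u|$. So it maps $A_{i,j}$ into
$\bigoplus_kA_{i,k}\ot A_{k,j}$.

Let $A_>$ be the sum of the $A_{i,j}$ with $\max(i,j)>m$, and let
$\aaa=A_>\cap\ker\epsilon$. This is an ideal of finite codimension. In
$Q=A/\aaa$, any $x\in A_>$ is equal to $\epsilon(x)z$, where $z$ is the class of
$g^{m+1}$. Let $x\in A_{i,j}$ with $i>m$. Then $\Delta(x)\in A_>\ot A$, so the
image of $\Delta(x)$ in $Q\ot Q$ is $z\ot x=\epsilon(x)\,z\ot z$. The case $j>m$
is symmetric. Thus $\aaa$ is a coideal.

Let $\Omega=T\ot B$ be the bimodule of $U(B)$. The calculus of $\UU(B)$ is given
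by Lemma \ref{glue}, for the subalgebra $T=\bigoplus_iA_{i,0}$ and the ideal
$I=\bigoplus_{j>0}A_{i,j}$. We have
$$\aaa=T^{>m}\oplus(\aaa\cap I),\qquad\chi(\aaa)=T^{>m}\subset\aaa,\qquad
D\aaa=\Omega^{>m}\oplus(\aaa\cap I).$$
Consider one of the three operations of that lemma, with an argument in $\aaa$ or
in $D\aaa$. The first component of the result has degree greater than $m$, and
the second one lies in $\aaa\cap I$. So $\aaa$ is a tridendriform ideal, and
$H=\UU(B)/\aaa$ is a finite dimensional $q$-tridendriform bialgebra with $H_+=Q$.

Call an $A$-comodule $X$ \emph{good} if $\CC(A,X)\to\CC(Q,X)$ is a
quasi-isomorphism. If two terms of a short exact sequence are good, so is the
third one. We must show that $\KK$ is good.

The space $X_j=\bigoplus_iA_{i,j}$ is a direct summand of the $A$-comodule $A$.
Suppose that $j\leq m$. As a $Q$-comodule, $X_j$ is the direct sum of
$X_j'=\bigoplus_{i\leq m}A_{i,j}$ and of $\bigoplus_{i>m}A_{i,j}$, on which the
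coaction is $x\mapsto z\ot x$. Moreover
$Q=\KK z\oplus\bigoplus_{j\leq m}X_j'$ as a $Q$-comodule. So $X_j$ is injective
both over $A$ and over $Q$. In both cases its space of coinvariants is $\KK1$ for
$j=0$, and is zero otherwise. Therefore $X_j$ is good for $j\leq m$.

Let $\KK[-j]$ be the complex $\KK$ placed in degree $j$. We have $X_0=T$. For
$j>0$ we have $X_j=T\ot\langle\delta g^{j-1},g^j\rangle$, which gives an exact
sequence
$$0\longrightarrow T\ot\KK[-j]\longrightarrow X_j\longrightarrow T\ot\KK[1-j]
\longrightarrow0.$$
By induction, $T\ot\KK[-j]$ is good for $0\leq j\leq m$. The complex $B$ has a
finite filtration whose quotients are among these $\KK[-j]$, so $T\ot B$ is good.
The exact sequence $0\to\KK\to T\to T\ot B\to0$ now shows that $\KK$ is good.

The last assertion follows from Theorem \ref{main} and from the observation which
precedes the statement.
\end{proof}

\begin{example}
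Let $B$ be spanned by one element $x$ of degree $1$, with all products zero, and
take $m=1$. The bialgebra $Q$ has the basis $1,\ g,\ \delta,\ x,\ x\delta,\ z$.
The elements $1$, $g$ and $z$ are group-like, and
\begin{gather*}
\Delta(\delta)=1\ot\delta+\delta\ot g,\qquad\Delta(x)=x\ot1+g\ot x,\\
\Delta(x\delta)=x\delta\ot g+x\ot\delta+g\ot x\delta.
\end{gather*}
For every $q$, the kernel $H$ of the counit is a $q$-tridendriform bialgebra of
dimension $5$. We have $R^1\Prim(H)\cong\KK$, and all the other spaces
$R^n\Prim(H)$ are zero. So $H$ has no non-zero primitive element, and it is not
weakly equivalent to any ordinary $q$-tridendriform bialgebra with an antipode.
\end{example}

\end{document}
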